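\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dq}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Hartogs' extension theorem]
{An elementary proof of Hartogs' extension theorem on $(n-1)$-complete complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a connected normal $(n-1)$-complete space of dimension $n\geq 2$.
We prove Hartogs' extension theorem on $X$ by continuing the solution of a Cousin
problem across the level sets of an exhaustion function. The proof uses only
Cauchy's formula and the basic local theory of analytic sets.
\end{abstract}

\maketitle

\section{Introduction}

Two kinds of proof are known for Hartogs' extension theorem on $(n-1)$-complete
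normal spaces. J.~Merker and E.~Porten, to whom the theorem is due (see \cite{MePo2},
which builds on \cite{MePo1}), continue the given function along analytic discs.
The local step is elementary. But the intermediate extensions may be multivalued,
and it takes a long Morse-theoretical analysis to control them.

J.~Ruppenthal \cite{Ru1} and M.~Col\c{t}oiu \cite{Co} (see also \cite{CoRu}) use
the $\dq$-technique of Ehrenpreis \cite{Eh} instead. Their argument is short because
it rests on five major theorems: Hironaka's desingularization, the vanishing theorems
of Takegoshi and of Andreotti--Grauert, Grauert's direct image theorem, and Serre duality.
The later proof in \cite{OvVa} also uses desingularization. The one in \cite{Ru2}
uses $L^2$-theory and $L^2$-Serre duality on singular spaces, together with the
Andreotti--Grauert theorem.

The present paper gives a proof which needs none of these results, and no Morse
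theory or cohomology either. The statement is the following:

\begin{thm}\label{thm:hartogs}
Let $D$ be a domain in a connected normal $(n-1)$-complete complex space $X$ of
dimension $n\geq 2$. If $K\subset D$ is compact and $D\setminus K$ is connected,
then every $f\in\OO(D\setminus K)$ is the restriction of exactly one holomorphic
function on $D$.
\end{thm}

The idea is to continue, in place of $f$, a decomposition
$$f=u-v,$$
where $u$ is to be holomorphic on $D$ and $v$ on $X\setminus K$. Let $\varphi$ be a
strongly $(n-1)$-convex exhaustion function. On $\{\varphi>t\}$ with $t$ large we can
take $(u,v)=(f,0)$, and we then let $t$ decrease. Near any point of $X$, such a pair
amounts to one arbitrary holomorphic function. So it crosses the level sets of
$\varphi$ just as a function does, and the position of $K$ and $\partial D$ relative
to the level sets plays no role. This removes the monodromy problem. In the end,
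the identity theorem shows that $u$ extends $f$.

The ingredients are classical. The equation $f=u-v$ is the Cousin form of Ehrenpreis'
$\dq$-equation, and the cohomological view of Hartogs' theorem behind it goes back to
Serre \cite{Se}. Passing level sets by local steps is the bump method of Andreotti
and Grauert \cite{AnGr}. Merker and Porten point out in \cite{MePo2} that this method
meets almost no monodromy when the hole is a sublevel set of $\varphi$. The division
into a local and a global continuation is also found in the work of Fujimoto and
Kasahara \cite{FuKa} on manifolds and of Kasahara \cite{Ka} on normal Stein spaces.
What we contribute is the observation that continuing $(u,v)$ makes an arbitrary hole
as easy as a sublevel set, along with a short proof of the local step which treats
singular points of $X$ and critical points of $\varphi$ like all other points.

The local step is proved in section \ref{sec:local}, and Theorem \ref{thm:hartogs}
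in section \ref{sec:proof}. In the last section, we show that the same argument
also extends meromorphic functions.

\section{Local Extension across Level Sets}\label{sec:local}

In this section, $X$ is a normal complex space of pure dimension $n\geq2$. A real
function on $X$ is \emph{strongly $(n-1)$-convex} if, in suitable local embeddings
into $\C^N$, it is the restriction of a smooth function whose Levi form has at least
$N-n+2$ positive eigenvalues. $X$ is \emph{$(n-1)$-complete} if it carries such a
function $\varphi$ for which all the sets $\{\varphi\leq t\}$ are compact.

We use the following textbook facts (see \cite{GrRe}).

\begin{itemize}
\item[(F1)] \emph{Identity theorem and Riemann's extension theorem.} On a connected
normal space, a holomorphic function $\not\equiv0$ has a nowhere dense zero set.
A function which is holomorphic off a nowhere dense analytic set, and locally bounded
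near that set, extends holomorphically.

\item[(F2)] \emph{Dimension.} If a holomorphic function vanishes at the base point of
an irreducible $k$-dimensional analytic germ, but not on the whole germ, then its zero
set in the germ has pure dimension $k-1$. In particular, the fibers of a holomorphic
map $X\to\C^{n-1}$ have no isolated points.

\item[(F3)] \emph{Maximum principle.} A holomorphic function on an analytic set is
constant near each local maximum of its modulus.

\item[(F4)] \emph{Finite maps.} Let $\pi:X\to\C^n$ be holomorphic, and let $x$ be an
isolated point of $\pi^{-1}(0)$. Then $x$ has arbitrarily small open neighborhoods $U$
such that $\pi:U\to\Delta_0$ is a branched covering of a polydisc centered at $0$,
with $x$ as the only point over $0$.
\end{itemize}

Here, a \emph{branched covering} is a proper open holomorphic surjection with finite
fibers which is locally biholomorphic, with a constant number $d$ of sheets, over the
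complement of a nowhere dense analytic set $B$. In (F4), the preimages in $U$ of the
polydiscs $\Delta\subset\Delta_0$ centered at $0$ form a neighborhood basis of $x$,
by properness. They are connected: each component has an open and closed image in
$\Delta$, and so contains $x$.

We begin with two well-known lemmas, and include their proofs.

\begin{lem}\label{lem:max}
Let $\psi$ be smooth and strictly plurisubharmonic near $y\in\C^N$, and let $y$ be a
non-isolated point of an analytic set $\Gamma$. Then $\psi|_\Gamma$ does not have a
local maximum at $y$.
\end{lem}

\begin{proof}
By Taylor's formula, $\psi(z)\geq\psi(y)+\re q(z)+c|z-y|^2$ near $y$, where $c>0$ and
$q$ is a holomorphic polynomial with $q(y)=0$. A local maximum of $\psi|_\Gamma$ at $y$
would thus be a strict local maximum of $|e^q|$ on $\Gamma$, contrary to (F3).
\end{proof}

Let $\Delta'\subset\C^{n-1}$ be a polydisc and $G\subset\Delta'$ a non-empty open set.
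In $\Delta=\Delta'\times\{|w|<r\}$, consider the Hartogs figure
\begin{equation}\label{eq:figure}
H=\big(G\times\{|w|<r\}\big)\cup\big(\Delta'\times\{r/2<|w|<r\}\big).
\end{equation}
Every holomorphic function on $H$ extends to $\Delta$ by Cauchy's integral in $w$.
Symmetric functions carry this over to branched coverings:

\begin{lem}\label{lem:figure}
Let $V$ be a connected normal analytic subset of an open set in $\C^N$, and
$\pi:V\to\Delta$ a branched covering. Then every holomorphic function $h$ on
$W=\pi^{-1}(H)$ extends holomorphically to $V$.
\end{lem}

\begin{proof}
For $\zeta\in\Delta\setminus B$, write $\pi^{-1}(\zeta)=\{y_1,\dots,y_d\}$. Choose a
linear form $\lambda$ on $\C^N$ which is injective on one of these fibers, and define
polynomials in $\xi$ by
\begin{gather*}
Q(\zeta,\xi)=\prod_i\big(\xi-\lambda(y_i)\big),\qquad
S(\zeta,\xi)=\prod_i\big(\xi-h(y_i)\big),\\
R(\zeta,\xi)=\sum_i h(y_i)\prod_{j\neq i}\big(\xi-\lambda(y_j)\big),
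\end{gather*}
where $\zeta\in H\setminus B$ in the case of $R$ and $S$. The coefficients are
holomorphic off $B$, and locally bounded near $B$ since $\pi$ is proper. By (F1),
those of $Q$ extend to $\Delta$. Those of $R$ and $S$ extend to $H$, and from there
to $\Delta$. So
$$a=R(\pi,\lambda),\qquad b=\frac{\partial Q}{\partial\xi}(\pi,\lambda)$$
are holomorphic on $V$, and $b\not\equiv0$ by the choice of $\lambda$.

The identities $a=bh$ and $S(\pi,h)=0$ hold on $W\setminus\pi^{-1}(B)$ by definition,
and on $W$ by continuity. Hence the holomorphic function $b^d\,S(\pi,a/b)$ vanishes on
$W$, and therefore on $V$. Off $\{b=0\}$, the quotient $a/b$ is thus a root of a monic
polynomial whose coefficients are holomorphic on $V$. So it is locally bounded near
$\{b=0\}$, and by (F1) it defines a holomorphic function on $V$. This function equals
$h$ on $W$.
\end{proof}

We can now prove the local step. Results of this type are classical
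(cf.\ \cite{AnGr}, \cite{Ka}, \cite{SiTr}).

\begin{thm}\label{thm:local}
Let $\varphi$ be strongly $(n-1)$-convex on $X$, let $x\in X$ and $t=\varphi(x)$.
Then $x$ has arbitrarily small open neighborhoods $V$ such that
$V^+=V\cap\{\varphi>t\}$ is not empty and every holomorphic function on $V^+$ extends
holomorphically to $V$. In particular, $\varphi$ has no local maximum.
\end{thm}

\begin{proof}
We may assume that $X$ is an analytic subset of an open set in $\C^N$ on which
$\varphi$ is defined, and that $x=0$, $t=0$.

\smallskip
\emph{Step 1: Choice of a covering.} Write
$$\varphi(z)=\re p(z)+L(z)+o(|z|^2),$$
where $p$ is a holomorphic polynomial with $p(0)=0$, and $L$ is the Levi form at $0$.
After a linear change of coordinates, $L$ is positive definite on $\{z'=0\}$, where
$z'=(z_1,\dots,z_{n-2})$ (for $n=2$, omit $z'$ and the map $\sigma$ below).
So there are $C,c>0$ with
$$L(z)+C|z'|^2\geq 2c|z|^2\quad\text{on }\C^N.$$

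We add cubic terms to $(p_1,\dots,p_n):=(z',p,0)$ to get a map
$\pi=(\pi_1,\dots,\pi_n)$ for which $0$ is an isolated zero on $X$. Let $1\leq j\leq n$,
and suppose that the germ of $X\cap\{\pi_1=\dots=\pi_{j-1}=0\}$ at $0$ has pure
dimension $n-j+1$. Choose a linear form $\ell$ which vanishes identically on none of
its finitely many irreducible components. On each component, $p_j+\varepsilon\ell^3$
vanishes identically for at most one $\varepsilon\in\C$. With any other $\varepsilon$,
the function $\pi_j=p_j+\varepsilon\ell^3$ lowers the dimension by one, by (F2).

Write $\pi=(\sigma,\tau,w)$, with values in $\C^{n-2}\times\C\times\C$. Then
$\sigma=z'+O(|z|^3)$ and $\tau=p+O(|z|^3)$. Hence, on a neighborhood of $0$ in $\C^N$,
the function $\psi=\varphi+C|\sigma|^2$ is strictly plurisubharmonic and
\begin{equation}\label{eq:estimate}
\varphi\geq\re\tau-C|\sigma|^2+c|z|^2.
\end{equation}
By (F4), we may restrict $\pi$ to a branched covering $U\to\Delta_0$, with
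$U\subset X$ inside this neighborhood.

\smallskip
\emph{Step 2: A Hartogs figure.} Let $r>0$ be small, and $A=\{r/2\leq|w|\leq r\}$.
By \eqref{eq:estimate}, $\varphi>0$ on $\pi^{-1}(\{0\}\times A)$. As $\pi$ is proper,
$\varphi>0$ also on $\pi^{-1}(\Delta'\times A)$ for every sufficiently small polydisc
$\Delta'\subset\C^{n-1}$ centered at $0$. Again by \eqref{eq:estimate}, $\varphi>0$
wherever $(\sigma,\tau)$ lies in the non-empty open set
$$G=\{(\sigma,\tau)\in\Delta':\ \re\tau>C|\sigma|^2\}.$$
Let $\Delta$ and $H$ be as in \eqref{eq:figure}. Then $V=\pi^{-1}(\Delta)$ is an
arbitrarily small connected neighborhood of $x$, and
$$\emptyset\neq W:=\pi^{-1}(H)\subset V^+.$$
Given $h\in\OO(V^+)$, Lemma \ref{lem:figure} provides a holomorphic function on $V$
which equals $h$ on $W$. By the identity theorem, it equals $h$ on every component of
$V^+$ which meets $W$.

\smallskip
\emph{Step 3: Every component $Z$ of $V^+$ meets $W$.} Otherwise, $|w|\leq r/2$ on $Z$.
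Take $y\in Z$, and let $\Gamma$ be the fiber of $(\sigma,\tau):V\to\Delta'$ through $y$.
The set $\Gamma\cap Z\cap\{\varphi\geq\varphi(y)\}$ is closed in $V$, because $Z$ is
closed in $V^+$ and $\varphi(y)>0$. It lies over a compact disc in $\Delta$, so it is
compact. Therefore $\varphi$ attains a maximum on the open subset $\Gamma\cap Z$ of
$\Gamma$. So does $\psi$, since $\sigma$ is constant on $\Gamma$. But $\Gamma$ has no
isolated points by (F2), and this contradicts Lemma \ref{lem:max}.
\end{proof}

\section{Proof of Theorem \ref{thm:hartogs}}\label{sec:proof}

We may assume that $K\neq\emptyset$. Let $\varphi$ be a strongly $(n-1)$-convex
exhaustion function on $X$, put
$$X_t=\{\varphi>t\},$$
and fix $T>\max_K\varphi$. Note that $X_t=X$ for $t<\min\varphi$. Moreover,
\begin{equation}\label{eq:components}
\text{for $t\leq T$, every component $Z$ of $X_t$ meets $X_T$.}
\end{equation}
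Indeed, if $\varphi\leq T$ on $Z$ and $y\in Z$, then $Z\cap\{\varphi\geq\varphi(y)\}$
is compact. So $\varphi$ attains a maximum on the open set $Z$, which is excluded by
Theorem \ref{thm:local}. In particular, $X_T\neq\emptyset$.

\medskip
We first reduce the theorem to a Cousin problem. A \emph{splitting} on an open set
$\Omega\subset X$ is a pair
$$(u,v)\in\OO(\Omega\cap D)\times\OO(\Omega\setminus K)
\quad\text{with}\quad u-v=f\ \text{ on }\ \Omega\cap(D\setminus K).$$
Splittings can be restricted and glued like functions, and they have two further
properties:

\begin{itemize}
\item[(a)] If $\Omega\subset D$, a splitting is given by an arbitrary $u\in\OO(\Omega)$,
with $v=u-f$. If $\Omega\subset X\setminus K$, it is given by an arbitrary
$v\in\OO(\Omega)$, with $u=v+f$.
\item[(b)] If $\Omega$ is connected, two splittings $(u,v)$ and $(u',v')$ which agree
on a non-empty open subset are equal. For $u-u'$ and $v-v'$ glue to one holomorphic
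function on $\Omega$, to which the identity theorem applies.
\end{itemize}

The pair $(f,0)$ is a splitting on $X_T$. Suppose that it extends to a splitting
$(u,v)$ on $X$, so that $u\in\OO(D)$. Let $Y$ be a component of $X\setminus K$ which
meets $X_T$. Then $v=0$ on $Y$. Since $X$ is connected, $Y$ has a boundary point in $K$.
So $Y\cap D$ is a non-empty open subset of $D\setminus K$ on which $u=f$.
As $D\setminus K$ is connected, $u=f$ on all of $D\setminus K$. This extension is
unique by the identity theorem on $D$.

\medskip
It remains to extend the splitting. Let $I$ be the set of all $t\leq T$ such that
$(f,0)$ extends from $X_T$ to a splitting on $X_t$. It suffices to show that
$t_0=\inf I$ is $-\infty$, so assume that it is finite. By \eqref{eq:components} and (b),
the extensions to the sets $X_t$, $t\in I$, are unique. Hence they glue to a splitting
$s$ on $\bigcup_{t\in I}X_t=X_{t_0}$.

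Every point of the compact set $\{\varphi=t_0\}$ has a neighborhood $V$ as in Theorem
\ref{thm:local} which lies in $D$ or in $X\setminus K$. By (a), $s$ extends from
$V\cap X_{t_0}$ to a splitting on $V$. So there are finitely many open sets
$U_i\subset\subset V_i$ and splittings $s_i$ on $V_i$ such that the $U_i$ cover
$\{\varphi=t_0\}$ and
$$s_i=s\quad\text{on }V_i\cap X_{t_0}.$$

Let $E_{ij}$ be the compact set of those points of $\overline{U_i}\cap\overline{U_j}$
at which the germs of $s_i$ and $s_j$ differ. We claim that $\varphi<t_0$ on $E_{ij}$.
Let $y\in V_i\cap V_j$ with $\varphi(y)\geq t_0$, and take a connected open
neighborhood of $y$ in $V_i\cap V_j$. It meets $X_{t_0}$, because $y$ is not a local
maximum of $\varphi$. On the intersection we have $s_i=s=s_j$, so $s_i=s_j$ near $y$
by (b). This proves the claim.

Thus $\varphi<t_0$ on the compact set
$$E=\bigcup_{i,j}E_{ij}\ \cup\ \Big(\{\varphi\leq t_0\}\setminus\bigcup_iU_i\Big),$$
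and we can choose $t<t_0$ with $X_t\cap E=\emptyset$. Then $X_t$ is covered by
$X_{t_0}$ and the sets $U_i\cap X_t$, and the splittings $s$ and $s_i$ agree on all
overlaps of these sets. They glue to a splitting on $X_t$. So $t\in I$, which
contradicts $t<t_0$. \qed

\section{Remarks on Meromorphic Extension and on the Hypotheses}\label{sec:remarks}

Merker and Porten also treat meromorphic functions (\cite{MePo2}, Theorem 2.2), which
the $\dq$-proofs cited above do not cover. Our proof gives this case as well, if we add
E.~E.~Levi's theorem that every meromorphic function on the Hartogs figure
\eqref{eq:figure} extends meromorphically to $\Delta$ (see \cite{Si}).

\begin{thm}
Let $X$, $D$ and $K$ be as in Theorem \ref{thm:hartogs}. Then every meromorphic function
on $D\setminus K$ is the restriction of exactly one meromorphic function on $D$.
\end{thm}

\begin{proof}
The proofs of Theorems \ref{thm:local} and \ref{thm:hartogs} use only that the functions
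to be extended form a sheaf of additive groups which satisfies the identity theorem and
Lemma \ref{lem:figure}. So it suffices to prove that lemma for a meromorphic function
$h$ on $W$.

Let $\zeta\in H$ and $y\in\pi^{-1}(\zeta)$, and let $\beta\neq0$ be a denominator of $h$
in $\OO_{V,y}$. This ring is an integral domain and a finite extension of
$\OO_{\Delta,\zeta}$. The constant term of an integral equation of least degree for
$\beta$ is therefore non-zero, and it is divisible by $\beta$. Let
$g\in\OO_{\Delta,\zeta}$ be the product of these terms over all $y$. Then $(g\circ\pi)h$
is holomorphic near $\pi^{-1}(\zeta)$, so the coefficients of $gR$ are holomorphic near
$\zeta$. Hence the coefficients of $R$ are meromorphic on $H$, and by Levi's theorem
they extend meromorphically to $\Delta$. Now $R(\pi,\lambda)/b$ is meromorphic on $V$
and equals $h$ on $W$.
\end{proof}

Finally, our argument needs only two continuous derivatives of $\varphi$, but it does
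need the exhaustion function. It does not give the variant of Theorem \ref{thm:hartogs}
in \cite{Co} and \cite{CoRu}, where $X$ is only assumed to be cohomologically
$(n-1)$-complete.

\end{document}
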